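\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\sC{\mathscr C}
\def\sP{\mathscr P}
\def\fM{\mathfrak M}
\def\what{\widehat}
\def\ve{\varepsilon}
\def\la{\lambda}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Hulls That Are Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that wherever the maximal ideal space of a uniform algebra is, off the Shilov boundary, a topological surface or merely a subset of one, it is a Riemann surface on which the functions of the algebra are holomorphic. No smoothness is assumed.
\end{abstract}

\maketitle

\section{Introduction.}

Our purpose is to show that topology alone can force analytic structure on a maximal ideal space. Call a space {\it locally planar} if each of its points has a neighborhood homeomorphic to a subset of $\bR^2$.

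\begin{theorem}
\label{main}
Let $A$ be a uniform algebra with maximal ideal space $\fM_A$ and Shilov boundary $\partial A$. If an open subset $U$ of $\fM_A\setminus\partial A$ is locally planar, then $U$, with its given topology, has a unique structure of Riemann surface in which all the functions of $A$ are holomorphic.
\end{theorem}

The basic case is that in which $U$ is a topological surface. The theorem, however, does not require $U$ to be even locally connected; that $U$ is a surface is part of the conclusion. The algebra need not be finitely generated, and nothing beyond continuity is asked of its elements. For subsets of $\bC^n$ the result takes this form.

\begin{corollary}
\label{hulls}
(i) If $K\subset\bC^n$ is compact, with polynomially convex hull $\what K$, and if $\what K\setminus K$ is nonempty and locally planar, then $\what K\setminus K$ is a purely one-dimensional analytic subvariety of $\bC^n\setminus K$.

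\noindent(ii) If $X$ is a nonempty, locally planar, relatively closed subset of an open set $G\subset\bC^2$, and if $G\setminus X$ is pseudoconvex, then $X$ is a purely one-dimensional analytic subvariety of $G$.
\end{corollary}

Stolzenberg \cite{Stolzenberg} discovered that $\fM_A\setminus\partial A$ can be nonempty and yet contain no analytic disc, and it has been a standing problem since then to find the conditions under which analytic structure must be present. Izzo and Stout \cite{IS} showed that it is of no help to know that $K$ is a surface: every compact surface has a smooth copy in $\bC^3$ with a nontrivial hull free of analytic discs. The problem treated here is the complementary one, in which the {\it hull} is a surface. Questions in which only the topology of $\fM_A$ is prescribed go back to Gelfand \cite{Gelfand}.

The earlier positive results assume more than topology. Hartogs \cite{Hartogs} proved Corollary~\ref{hulls}(ii) for the graph of a continuous function, and Rudin \cite{Rudin} proved analyticity for algebras on a plane domain that obey the maximum principle and already contain a univalent holomorphic function. The theorems of Bishop \cite{Bishop}, Basener \cite{Basener}, and Aupetit and Wermer \cite{AuW} require a function in the algebra many of whose level sets are finite or countable. Alexander \cite{Alexander} treats hulls of finite area. Closest to Theorem~\ref{main} is the theorem of Stout \cite{Stout} that if $\fM_A$ is a smooth surface and $A$ has smooth generators, then the functions of $A$ are holomorphic off the Shilov boundary; see also Freeman \cite{Freeman}. As far as we know, the problem without smoothness has remained open even when $\fM_A$ is the closed disc and $\partial A$ is the circle. The difficulty is that a continuous function on a surface can have all of its level sets uncountable.

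Theorem~\ref{main} also answers the question whether the Shilov boundary of a uniform algebra whose maximal ideal space is the closed disc has to contain the circle. It does, and indeed the possible Shilov boundaries can be listed for every compact plane set. We write $bE$ for the topological boundary of a set $E$, and $b_YE$ when the ambient space $Y$ needs to be named.

\begin{theorem}
\label{shilov}
Let $X$ be a nonempty compact subset of the plane, and let $B$ be a closed subset of $X$. There is a uniform algebra with maximal ideal space $X$ and Shilov boundary $B$ if and only if $B$ contains $bX$ and no isolated point of $B$ is interior to $X$.
\end{theorem}

In what follows, Riemann surfaces may be disconnected, a {\it continuum} is a nonempty compact connected set, and the constant $-\infty$ counts as a subharmonic function. The maximum of a modulus over the empty set is zero.

Let $A$ be an algebra of continuous complex-valued functions on a locally compact Hausdorff space $X$. We say that $A$ has the {\it local maximum property} if it contains the constants, separates points, and satisfies
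\begin{equation}
\label{lmp}
\max_K|g|=\max_{b_XK}|g|\qquad\mbox{for all $g\in A$ and all compact $K\subset X$.}
\end{equation}
A point of $X$ is {\it regular} if there is a homeomorphism $t$ from an open neighborhood of the point onto an open disc in $\bC$ such that $g\circ t^{-1}$ is holomorphic for every $g\in A$. The results above will be deduced from the next one.

\begin{theorem}
\label{local}
If $X$ is a closed subset of $\bR^2$ and $A$ is an algebra on $X$ with the local maximum property, then every point of $X$ is regular.
\end{theorem}

The idea of the proof has a parallel in \cite{IS}. There a function $f$ is constructed on a surface with range so thin, a compact part of the coordinate axes, that polynomials in $f$ cut each level set off from the others. The hull of the graph can then be computed one level set at a time \cite[Lemma~3.1 and Corollary~3.2]{IS}. In our problem the functions are given, and their ranges may well have interior. But the plane supplies a thinness of its own. Components of level sets that run out to the edge of a disc cannot cross, and so, among these components, one level can be cut off from all distant levels by discarding finitely many values of $f$ (Lemma~\ref{thin}). If there were too many such components, the hull would be confined to single level sets, as it is in \cite{IS}, and this turns out to contradict (\ref{lmp}).

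The next three sections collect the tools.

\section{Preliminaries on the Maximum Principle.}

Until Theorem~\ref{local} has been proved, $X$ and $A$ are as in its statement. The plane $\bR^2$ that contains $X$ carries no complex structure and is to be distinguished from the plane $\bC$ in which the functions take their values. Boundaries of subsets of $X$ are taken in $X$ unless another space is named.

Condition (\ref{lmp}) survives uniform convergence on compact sets, so we assume that $A$ is closed under such convergence. Then $A$ is a Fr\'echet space, and $e^g\in A$ whenever $g\in A$.

The maximum principle persists in the presence of a subharmonic weight. This is well known (cf.\ \cite{Slodkowski}), and the proof is short.

\begin{lemma}
\label{weight}
Let $K\subset X$ be compact, let $f,h\in A$, and let $v$ be subharmonic on an open disc that contains $f(K)$. Then $\log|h|+v\circ f$ has the same supremum on $bK$ as on $K$.
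\end{lemma}

\noindent{\bf Proof.} Suppose the supremum on $K$ is the larger. Near $f(K)$ the function $v$ is a decreasing limit of smooth subharmonic functions, and on a compact set the maxima of a decreasing sequence of upper semicontinuous functions converge to the maximum of the limit. We may therefore take $v$ to be smooth and, after adding a small multiple of $|\la|^2$, strictly subharmonic.

Let the maximum on $K$ be attained at $y$, so that $h(y)\neq0$, and put $\la_0=f(y)$. Taylor's formula provides $\rho>0$ and a polynomial $q$ with $q(\la_0)=0$ such that
$$\Re q(\la)<v(\la)-v(\la_0)\qquad\mbox{for }0<|\la-\la_0|\leq\rho.$$
On $K'=K\cap\{|f-\la_0|\leq\rho\}$ we have
$$|he^{q\circ f}|\leq|h|e^{v\circ f-v(\la_0)}\leq|h(y)|.$$
The first inequality is strict where $|f-\la_0|=\rho$ and $h\neq0$, and the second is strict on $bK$. Hence $|he^{q\circ f}|$ is smaller at every point of $bK'$ than at $y$, contrary to (\ref{lmp}). \qed

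\section{Preliminaries on Sheets.}

Let $f\in A$, and let $D\subset\bC$ be an open disc. By a {\it sheet of $f$ over $D$} we mean a nonempty open set $V\subset X$ that $f$ maps properly into $D$. Injectivity is not required. For $Q\subset D$ and $\la\in D$ put
$$V_Q=V\cap f^{-1}(Q)\qquad\mbox{and}\qquad V_\la=V\cap f^{-1}(\la).$$
The compact sets $V_\la$ are the {\it fibers} of $V$. If $K\subset X$ is compact and $y\in K$ satisfies $f(y)\notin f(bK)$, then $y$ lies in a sheet, namely $K\cap f^{-1}(D)$ for a small disc $D$ about $f(y)$.

On a sheet, $A$ is a maximum modulus algebra in the sense of \cite[Chapter~11]{AlW}. The next lemma belongs to that theory, which is due to Wermer, Aupetit, Senichkin, S\l odkowski and others. We recall its proof.

\begin{lemma}
\label{subharmonic}
Let $V$ be a sheet of $f$ over $D$, and let $\Phi(y_1,\dots,y_n)$ be a finite sum of products $g_1(y_1)\cdots g_n(y_n)$ with $g_j\in A$. If
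$$M(\la)=\max\{|\Phi(y_1,\dots,y_n)|:y_1,\dots,y_n\in V_\la\},$$
then $\log M$ is subharmonic on $D$.
\end{lemma}

\noindent{\bf Proof.} Properness makes $M$ upper semicontinuous. Fix a closed disc in $D$ with center $\la_0$ and boundary circle $T$, and let $m$ be normalized arc length on $T$. Let $y\in V_{\la_0}$. By (\ref{lmp}), $|g(y)|\leq\max_{V_T}|g|$ for $g\in A$, so there is a probability measure $\mu_y$ on $V_T$ with $\int g\,d\mu_y=g(y)$ for $g\in A$. Its image under $f$ annihilates $(\la-\la_0)^k$ for $k\geq1$ and is therefore $m$. Disintegrate $\mu_y$ as $\int\mu_{y,\la}\,dm(\la)$, where for almost every $\la$ the measure $\mu_{y,\la}$ is a probability measure on $V_\la$. For $g\in A$ the bounded function $g^y(\la)=\int g\,d\mu_{y,\la}$ satisfies
$$\int g^y\,dm=g(y),\qquad\int(\la-\la_0)^kg^y\,dm=\int(f-\la_0)^kg\,d\mu_y=0\quad(k\geq1).$$
It is thus the boundary function of an element of $H^\infty$ whose value at $\la_0$ is $g(y)$.

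Now let $y_1,\dots,y_n\in V_{\la_0}$. The function
$$F(\la)=\int\Phi\,d(\mu_{y_1,\la}\times\dots\times\mu_{y_n,\la})$$
is a sum of products of functions of the kind just considered. So $F\in H^\infty$ and $F(\la_0)=\Phi(y_1,\dots,y_n)$. As $|F|\leq M$ almost everywhere on $T$, Jensen's inequality gives $\log|\Phi(y_1,\dots,y_n)|\leq\int\log M\,dm$. Hence $\log M(\la_0)\leq\int\log M\,dm$. \qed

\begin{lemma}
\label{sheets}
Let $V$ be a sheet of $f$ over $D$.

\noindent(i) $f(V)=D$.

\noindent(ii) If $V_{\la_0}$ is the disjoint union of nonempty compact sets $P_1,\dots,P_n$, then for every sufficiently small open disc $D'$ about $\la_0$ the set $V_{D'}$ is the disjoint union of sheets $V^1,\dots,V^n$ over $D'$ with $V^k_{\la_0}=P_k$.

\noindent(iii) If $Q\subset D$ is a continuum, then $f$ maps each component of $V_Q$ onto $Q$.

\noindent(iv) If $f$ is injective on $V$, then $f|V$ is a homeomorphism onto $D$, and $g\circ(f|V)^{-1}$ is holomorphic for every $g\in A$.
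\end{lemma}

\noindent{\bf Proof.} (i) Take $\Phi=1$ in Lemma~\ref{subharmonic}. The subharmonic function $\log M$ is $0$ on $f(V)$ and $-\infty$ on the open set $D\setminus f(V)$. The latter set must then be empty.

(ii) Choose disjoint open sets $O_k\supset P_k$. By properness $V_{D'}\subset\bigcup O_k$ when $D'$ is small, and we put $V^k=V_{D'}\cap O_k$.

(iii) Let $H$ be a nonempty open and closed subset of $V_Q$, and choose disjoint open sets $O\supset H$ and $O'\supset V_Q\setminus H$. If $\la_0\in f(H)$ and $D'$ is a small disc about $\la_0$, then $V_{D'}\subset O\cup O'$, so $V_{D'}\cap O$ is a sheet over $D'$. By (i), $f(H)\supset Q\cap D'$. Thus $f(H)$ is open and closed in $Q$, and $f(H)=Q$. A component of the compact set $V_Q$ is the intersection of the open and closed subsets that contain it, so by compactness it too meets every fiber over $Q$.

(iv) A proper continuous bijection onto $D$ is a homeomorphism; use it to regard the elements of $A$ as functions on $D$. Lemma~\ref{subharmonic}, applied to $e^{\pm g}$ and $e^{\pm ig}$, shows that each $g\in A$ is harmonic. Then $\la g$ is harmonic as well, and its Laplacian is $4\,\partial g/\partial\bar\la$. \qed

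\section{Preliminaries on Plane Continua.}

Two standard facts will be used.

\noindent(A) In a compact Hausdorff space, a component that misses a closed set is contained in an open and closed set that misses it. If the space has at least $n$ components, it is the disjoint union of $n$ nonempty compact sets.

\noindent(B) If $C$ and $C'$ are disjoint continua in a closed disc with boundary circle $\Gamma$, then two points of $C\cap\Gamma$ cannot be separated on $\Gamma$ by two points of $C'\cap\Gamma$.

For (B), one replaces the continua by arcs lying in disjoint neighborhoods of them and applies the Jordan curve theorem.

We need also a version for continua of the nonplanarity of the complete bipartite graph $K_{3,3}$.

\begin{lemma}
\label{graph}
The plane does not contain continua $G_k$ and $Q_{ki}$, $1\leq k,i\leq3$, with all of the following properties:

\noindent(i) $G_1,G_2,G_3$ are pairwise disjoint.

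\noindent(ii) $Q_{ki}$ meets $G_l$ if and only if $l=k$.

\noindent(iii) $Q_{ki}\cap Q_{lj}=\emptyset$ whenever $i\neq j$.

\noindent(iv) For each $i$, the sets $Q_{1i},Q_{2i},Q_{3i}$ have a common point $p_i$.
\end{lemma}

\noindent{\bf Proof.} Suppose it does. Let $N_k$ be the union of the closed squares of a fine grid that meet $G_k$. The sets $N_k$ are connected and, if the grid is fine enough, satisfy (i) and (ii) in place of the $G_k$. In particular none of them contains a point $p_i$. For small $\ve$, conditions (ii) and (iii) remain true when the $Q_{ki}$ are replaced by their open $\ve$--neighborhoods, which are connected. In the neighborhood of $Q_{ki}$ take a polygonal arc from $p_i$ to $N_k$, and stop it at the first point $q_{ki}$ at which it meets $N_k$. Call this arc $\gamma_{ki}$. Join $q_{k1},q_{k2},q_{k3}$ by a connected polygonal graph $T_k\subset N_k$.

The union of the $T_k$ and the $\gamma_{ki}$ is a finite plane graph. In it the six sets $T_k$ and $S_i=\bigcup_k(\gamma_{ki}\setminus\{q_{ki}\})$ are connected and pairwise disjoint, and every $T_k$ is adjacent to every $S_i$. The graph thus has $K_{3,3}$ as a minor, which is impossible. \qed

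\section{Level Sets in a Disc.}

Let $\Delta\subset\bR^2$ be a closed disc with boundary circle $\Gamma$, let $Y\subset\Delta$ be compact, and let $f\in\sC(Y)$. A {\it level component} of $f$ is a component of one of the sets $f^{-1}(\la)$. Denote by $L(f)$ the union of the level components that meet $\Gamma$. The lemma of this section, which is purely topological, does for us what thinness of the range does in \cite{IS}.

\begin{lemma}
\label{thin}
For every $\delta>0$ there are a relatively open subset $W$ of $Y$ and a finite set $\Lambda\subset\bC\setminus\{0\}$ such that
$$\{f=0\}\subset W\subset\{|f|<\delta\}\qquad\mbox{and}\qquad f\bigl(L(f)\cap b_YW\bigr)\subset\Lambda.$$
\end{lemma}

\noindent{\bf Proof.} Extending $f$ continuously to $\Delta$ can only enlarge $L(f)$, and $b_Y(W\cap Y)\subset b_\Delta W$ for $W\subset\Delta$. So we may assume that $Y=\Delta$.

For $I\subset\Gamma$ let $I^*$ be the union of the level components that meet $I$. {\it If $I$ is closed, then so is $I^*$.} Indeed, let $y_\nu\to y$, with $y_\nu$ in a level component $C_\nu$ that meets $I$. A subsequence of $\{C_\nu\}$ converges in the Hausdorff metric to a continuum. This continuum contains $y$ and meets $I$, and $f$ is constant on it.

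Call $I$ {\it saturated} if $I^*\cap\Gamma=I$. Unions and intersections of saturated sets are saturated. We claim that {\it if $I$ is a nondegenerate closed arc, then each component $J$ of $\Gamma\setminus I^*$ is saturated.} The set $I^*$ is a continuum, and $J$ is an open arc whose two endpoints are distinct and lie in $I^*$. A level component $C$ that meets $J$ is not contained in $I^*$ and so is disjoint from it. By (B), $C\cap\Gamma\subset J$, as claimed.

Put $Z=\Gamma\cap\{f=0\}$. Cover $\Gamma\cap\{|f|\geq\delta\}$ by finitely many nondegenerate closed arcs $I_1,\dots,I_r$ on which $f$ has no zero. Then $f$ has no zero on $I_k^*$, so the compact set $Z$ is covered by finitely many components of $\Gamma\setminus I_k^*$. Let $N_k$ be their union, and put $N=N_1\cap\dots\cap N_r$, with $N=\Gamma$ if $r=0$. The set $N$ is saturated and open in $\Gamma$, its boundary $b_\Gamma N$ is finite, and
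$$Z\subset N\subset\{|f|<\delta\}.$$
Thus $\Lambda=f(b_\Gamma N)$ is a finite set that does not contain $0$.

The closed sets
$$B_1=\{f=0\}\cup(\overline N)^*\qquad\mbox{and}\qquad B_2=\{|f|\geq\delta\}\cup(\Gamma\setminus N)^*$$
cover $L(f)$. Define
$$W=\{y\in\Delta:\dist(y,B_1)<\dist(y,B_2)\},$$
the distance to the empty set being infinite. Since $f$ has no zero on $B_2$, the set $W$ contains $\{f=0\}$. Since $W$ misses $B_2$, it is contained in $\{|f|<\delta\}$.

Finally let $y\in L(f)\cap b_\Delta W$. The two distances agree at $y$, and one of them is zero, so $y\in B_1\cap B_2$. Then $f(y)\neq0$, and hence the level component $C$ through $y$ meets $\overline N$. If $C$ met $N$, we would have $|f(y)|<\delta$ and, by saturation, $C\cap\Gamma\subset N$, so that $y\notin B_2$. Therefore $C$ meets $b_\Gamma N$, and $f(y)\in\Lambda$. \qed

\section{The Proof of Theorem~\ref{local}. Points on Sheets.}

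Here we prove that points lying on sheets are regular. The first task is to count the components of the fibers. The argument is in the spirit of Moore's theorem on triods \cite{Moore}.

\begin{lemma}
\label{finite}
Each fiber of a sheet has only finitely many components.
\end{lemma}

\noindent{\bf Proof.} Let $V$ be a sheet of $f$ over $D$. Write $D(r)=\{|\la|<r\}$. After an affine change of $f$, the fiber in question is $V_0$, and $\overline{D(1)}\subset D$. Let $e_1,e_2,e_3$ be the cube roots of unity, and let $[a,b]e_i$ be the segment from $ae_i$ to $be_i$. Choose $\ve>0$ so that each $V_{e_i}$ is at distance more than $3\ve$ from $V_{\overline{D(1/2)}}$ and from the sets $V_{[0,1]e_j}$, $j\neq i$. For some $m$ we can cover each $V_{e_i}$ by $m$ closed discs in $\bR^2$ of radius $\ve$ with centers in $V_{e_i}$. Call these the discs of type $i$. Discs of different types are disjoint.

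Suppose $V_0$ has at least $n=2m^3+1$ components. By (A) and Lemma~\ref{sheets}(ii), there is $\rho\in(0,\tfrac14)$ such that $V_{D(3\rho)}$ is the disjoint union of sheets $V^1,\dots,V^n$. Let $G_k$ be a component of $V^k_{\overline{D(\rho)}}$.

For given $k$ and $i$ we apply Lemma~\ref{sheets}(iii) three times. The continuum $G_k$ contains a point over $\rho e_i$. The component $Q'$ of $V^k_{[\rho,2\rho]e_i}$ through this point contains a point over $2\rho e_i$. The component $Q''$ of $V_{[2\rho,1]e_i}$ through that point meets $V_{e_i}$, and so meets a disc $H_{ki}$ of type $i$. Put $Q_{ki}=Q'\cup Q''\cup H_{ki}$.

The continuum $Q_{ki}$ meets $G_k$. It misses $G_l$ for $l\neq k$, because $Q'\subset V^k$, because $|f|\geq2\rho$ on $Q''$, and by the choice of $\ve$. If $i\neq j$, then $Q_{ki}$ and $Q_{lj}$ are disjoint, by the choice of $\ve$ and because the segments $[\rho,1]e_i$ and $[\rho,1]e_j$ are disjoint. There are at most $m^3$ possibilities for the triple $(H_{k1},H_{k2},H_{k3})$, so three values of $k$ give the same triple. These three values furnish the configuration excluded by Lemma~\ref{graph}. \qed

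\smallskip

The next lemma is the heart of the matter.

\begin{lemma}
\label{point}
If all the fibers of a sheet are connected, then each is a single point.
\end{lemma}

\noindent{\bf Proof.} Let $V$ be a sheet of $f$ over $D$ with connected fibers, and suppose that one of them, which we may take to be $V_0$, has more than one point. Choose $g\in A$ with $\diam g(V_0)=1$. By Lemma~\ref{subharmonic}, with $\Phi=g(y_1)-g(y_2)$, the function
$$u(\la)=\log\diam g(V_\la)$$
is subharmonic on $D$. It satisfies $u(0)=0$.

Let $x_0$ belong to the Shilov boundary of the uniform closure of $A|V_0$. Let $\Delta\subset\bR^2$ be a closed disc centered at $x_0$, with boundary circle $\Gamma$, so small that the compact set $Y=X\cap\Delta$ lies in $V$ and $\diam g(Y)\leq1/e$. By the choice of $x_0$, some function of $A$ has smaller maximum modulus on $V_0\setminus\operatorname{int}\Delta$ than on $V_0$. Normalizing it and taking a power, we get $h\in A$ and $x\in V_0\cap\operatorname{int}\Delta$ with
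$$h(x)=1\qquad\mbox{and}\qquad|h|<e^{-2}\ \mbox{ on }V_0\cap\Gamma.$$

Put $L=L(f|Y)$. If $y\in Y\setminus L$ and $\la=f(y)$, then by (A) the point $y$ lies in an open and closed subset of $V_\la\cap\Delta$ that misses $\Gamma$. This subset is open and closed in the connected set $V_\la$, so $V_\la\subset Y$. Consequently
\begin{equation}
\label{small}
u\circ f\leq-1\qquad\mbox{on }Y\setminus L.
\end{equation}

Fix $c>0$ with $\log|h|\leq c-1$ on $Y$. By the upper semicontinuity of $u$ and the compactness of $Y\cap\Gamma$, there is $\delta>0$ such that
\begin{equation}
\label{edge}
c\,u\circ f<1\quad\mbox{and}\quad|h|<e^{-2}\qquad\mbox{on }Y\cap\Gamma\cap\{|f|\leq\delta\}.
\end{equation}
Let $W$ and $\Lambda$ be given by Lemma~\ref{thin} for $f|Y$ and this $\delta$, and let $K=\overline W$. Then $x\in K$, and $|f|\leq\delta$ on $K$. The function $\log|h|+c\,u\circ f$ vanishes at $x$. By (\ref{small}) and (\ref{edge}) it is at most $-1$ on $K\setminus L$ and on $K\cap\Gamma$. Since $W\setminus\Gamma$ is open in $X$, the remaining points of $bK$ lie in $L\cap b_YW$, and there the values of $f$ belong to $\Lambda$.

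These finitely many values are disposed of by passing to the subharmonic function
$$v(\la)=c\,u(\la)+\ve\sum_{a\in\Lambda}\log|1-\la/a|,$$
with $\ve>0$ so small that the added term is at most $\tfrac12$ on $f(K)$. The function $\log|h|+v\circ f$ is zero at $x$ and at most $-\tfrac12$ on all of $bK$. This contradicts Lemma~\ref{weight}. \qed

\smallskip

From here to analytic structure on a sheet the route is the classical one of \cite{Bishop} and \cite{AuW}.

\begin{lemma}
\label{regular}
Every point of a sheet is regular.
\end{lemma}

\noindent{\bf Proof.} Let $V$ be a sheet of $f$ over $D$, and let $\nu(\la)$ be the number of components of $V_\la$. This number is finite by Lemma~\ref{finite}, and it is lower semicontinuous in $\la$ by Lemma~\ref{sheets}(i) and (ii). By Baire's theorem $\nu$ is bounded on some open disc in $D$. Let its greatest value there be $n=\nu(\la_0)$. Over a smaller disc $D'$ about $\la_0$, the set $V$ splits into $n$ disjoint sheets. Each fiber over $D'$ meets all of them and has at most $n$ components, so these sheets have connected fibers. By Lemma~\ref{point}, each $V_\la$ with $\la\in D'$ has exactly $n$ points.

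For $g\in A$ apply Lemma~\ref{subharmonic} to $\prod_{1\leq i<j\leq n+1}(g(y_i)-g(y_j))$. The resulting subharmonic function is $-\infty$ on $D'$ and hence on $D$. Thus no $g\in A$ takes $n+1$ values on a fiber. As $A$ contains a function injective on any given finite set, every fiber of $V$ has at most $n$ points.

Let $D^*$ be the set of $\la$ for which $V_\la$ has exactly $n$ points. By Lemma~\ref{sheets}, $D^*$ is open, and locally over $D^*$ the set $V$ is the union of $n$ disjoint sheets on which $f$ is a homeomorphism and the elements of $A$ are holomorphic functions of $f$. Fix $g\in A$ injective on $V_{\la_0}$. For $\la\in D^*$ put
$$d(\la)=\prod_{i\neq j}\bigl(g(y_i)-g(y_j)\bigr),\qquad\mbox{where }V_\la=\{y_1,\dots,y_n\},$$
and put $d=0$ on $D\setminus D^*$. (If $n=1$, then $D^*=D$ and $d=1$.) The function $d$ is holomorphic on $D^*$, and $|d|$ is upper semicontinuous on $D$ by Lemma~\ref{subharmonic}. So $d$ is continuous on $D$ and holomorphic off its zero set, and by Rad\'o's theorem it is holomorphic. Since $d(\la_0)\neq0$, the set $D\setminus D^*$ has no limit point in $D$.

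Now let $y\in V$ and $\la_1=f(y)$. Choose a disc $D_1$ centered at $\la_1$, with $D_1\setminus\{\la_1\}\subset D^*$, and a sheet $V'\subset V$ over $D_1$ with $V'_{\la_1}=\{y\}$. The map $f:V'\setminus\{y\}\to D_1\setminus\{\la_1\}$ is a proper local homeomorphism and hence a finite covering. Let $P$ be a component of $V'\setminus\{y\}$, and let $k$ be its degree. A branch $t$ of $(f-\la_1)^{1/k}$ maps $P$ homeomorphically onto a punctured disc. With $t(y)=0$ it becomes a homeomorphism of $P\cup\{y\}$ onto the full disc, the inverse being continuous at $0$ by properness. By invariance of domain $P\cup\{y\}$ is open in $\bR^2$, and so it is an open neighborhood of $y$ in $X$. Each element of $A$ is a continuous function of $t$ that is holomorphic for $t\neq0$, and therefore for all $t$. Thus $y$ is regular. \qed

\section{Conclusion of the Proof of Theorem~\ref{local}.}

So far we have not shown that there are any sheets at all. A second application of Lemma~\ref{thin}, this time to several functions at once, will close the gap.

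Let $\Omega$ be the open subset of $X$ consisting of the regular points. The charts that occur in the definition of regularity are compatible. For if $t$ and $t'$ are two of them, defined on a connected open set, choose $g\in A$ nonconstant on that set. Off the discrete set where $dg/dt'=0$, the function $t'$ is locally a holomorphic function of $g$ and hence of $t$, and the exceptional points are removable. So $\Omega$ is a Riemann surface, and its complex structure is the only one in which the functions of $A$ are holomorphic. It has at most countably many components. The functions constant on a given component form a proper closed subspace of the Fr\'echet space $A$. By Baire's theorem, {\it the functions that are constant on no component of $\Omega$ are dense in $A$.}

Suppose that $E=X\setminus\Omega$ contains a point $x$. Let $\Delta\subset\bR^2$ be a closed disc centered at $x$, with boundary circle $\Gamma$, and put $Y=X\cap\Delta$. We claim that
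\begin{equation}
\label{long}
E\cap Y\subset L(f|Y)\qquad\mbox{for every }f\in A.
\end{equation}
Let $y\in Y\setminus L(f|Y)$, and let $F$ be the level set of $f|Y$ through $y$. By (A), $y$ lies in an open and closed subset $F_1$ of $F$ that misses $\Gamma$. Take a positive $\ve$ less than the distance from $F_1$ to $\Gamma\cup(F\setminus F_1)$, and let $K$ be the set of points of $X$ at distance at most $\ve$ from $F_1$. Then $bK\subset Y\setminus F$, so $f(y)\notin f(bK)$. Hence $y$ lies in a sheet and is regular by Lemma~\ref{regular}. This gives (\ref{long}).

Choose $f_1,\dots,f_r\in A$, with $r\geq1$, that vanish at $x$ and satisfy $\max_i|f_i|>1$ at each point of $X\cap\Gamma$. Let $W_i$ and $\Lambda_i$ be given by Lemma~\ref{thin} for $f_i|Y$ and $\delta=1$. The set $W=\bigcap W_i$ contains $x$ and misses $\Gamma$, so it is open in $X$. Moreover $bW\subset\bigcup b_YW_i$. By (\ref{long}), the function
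$$p=\prod_{i=1}^r\prod_{a\in\Lambda_i}(1-f_i/a),$$
which belongs to $A$, vanishes on $E\cap bW$. It takes the value one at $x$. Choose $q\in A$ that is constant on no component of $\Omega$ and satisfies $|q-p|<\tfrac12$ on $Y$. Then $q$ does not take the value $q(x)$ on $E\cap bW$.

Let $C$ be the level component of $q|Y$ through $x$. Each point of $\Omega$ is isolated in its level set of $q$, so $C\subset E$. It follows that $C$ misses $bW$. Being connected, $C$ lies in $W$ and hence misses $\Gamma$. But (\ref{long}), applied to $q$, says that $C$ meets $\Gamma$. Therefore $E$ is empty, and Theorem~\ref{local} is established. \qed

\section{Hulls and Shilov Boundaries.}

Theorem~\ref{local} extends at once to the following statement: {\it if an algebra has the local maximum property on a locally planar, locally compact Hausdorff space $U$, then $U$ has a unique structure of Riemann surface in which the functions of the algebra are holomorphic.} Indeed, a locally compact subset of $\bR^2$ is locally closed. Each point of $U$ thus has an open neighborhood homeomorphic to a relatively closed subset of an open disc, and so to a closed subset of $\bR^2$. The local maximum property passes to open subsets, so every point of $U$ is regular. Compatibility and uniqueness of the charts follow as at the beginning of Section~7.

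\smallskip
\noindent{\bf Proof of Theorem~\ref{main}.} Rossi's local maximum modulus principle \cite{Rossi} asserts that (\ref{lmp}) holds for compact subsets of $\fM_A\setminus\partial A$. The statement above therefore applies to $A|U$. \qed

\smallskip
\noindent{\bf Proof of Corollary~\ref{hulls}.} In case (i) put $X=\what K\setminus K$ and $G=\bC^n\setminus K$. In both cases the polynomials have the local maximum property on $X$. In case (i) this is Rossi's principle for $\sP(K)$, the uniform closure of the polynomials on $K$. In case (ii) it is the known theorem that a relatively closed subset of an open set in $\bC^2$ with pseudoconvex complement has that property \cite{Slodkowski}, \cite{Wermer1}. So $X$ is a Riemann surface, and its inclusion in $G$ is a proper injective holomorphic map. By Remmert's proper mapping theorem, $X$ is a purely one-dimensional subvariety of $G$. \qed

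\smallskip
\noindent{\bf Proof of Theorem~\ref{shilov}.} Suppose that $\fM_A=X$ and $\partial A=B$. By Theorem~\ref{main} and invariance of domain, $X\setminus B$ is open in the plane, so $B\supset bX$. Let $y$ be an isolated point of $B$. Some $g\in A$ has $g(y)=1$ and $|g|<1$ on the compact set $B\setminus\{y\}$. Its powers converge in $A$ to an idempotent $e$ that is one at $y$ and zero on the rest of $B$. For every $h\in A$ the function $e\cdot(h-h(y))$ vanishes on $B$ and hence on $X$. The open subset $\{e=1\}$ of $X$ therefore reduces to $\{y\}$, and $y$ is not interior to $X$.

Conversely, let $B$ satisfy the stated conditions, and put $B'=B\cap\operatorname{int}X$. Every nonempty relatively open subset of $B'$ contains a Cantor set, so there is a finite nonatomic measure $\mu$ on $B'$ that is positive on all such subsets. Enclose $X$ in the interior of a closed square. By a theorem of Oxtoby and Ulam \cite{OU}, a finite nonatomic Borel measure on the square that is positive on nonempty open sets and vanishes on the boundary is carried to a multiple of area by some homeomorphism of the square. Apply this to the sum of $\mu$ and area. As the assertion to be proved is topological, we may thus assume that every nonempty relatively open subset of $B'$ has positive area.

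Identify the plane with $\bC$, and let $A$ consist of the continuous functions on $X$ that are holomorphic on the open set $X\setminus B$. Arens \cite{Arens} proved that the algebra of functions continuous on a compact plane set and holomorphic on a given open subset of its interior has that compact set as its maximal ideal space. Thus $\fM_A=X$, and $\partial A\subset B$ by the maximum principle.

If $y\in bX$ and $a\notin X$ is close to $y$, then $1/(z-a)$ attains its maximum modulus on $X$ only near $y$. So $bX\subset\partial A$. If $y\in B'$, let $\Delta\subset\operatorname{int}X$ be a small closed disc about $y$. The Cauchy transform of area measure on $B\cap\Delta$ is continuous on the Riemann sphere, holomorphic off $B\cap\Delta$, and nonconstant outside $\Delta$. Its restriction to $X$ belongs to $A$ and attains its maximum modulus only in $\Delta$. Hence $B'\subset\partial A$, and $\partial A=B$. \qed

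\section{Remarks and Open Questions.}

1. If $\what K$ contains no analytic disc, then by Theorem~\ref{main} no nonempty relatively open subset of $\what K\setminus K$ embeds in a surface. This applies to the hulls of the surfaces in \cite{IS}.
\smallskip

2. If $\fM_A$ is a compact surface, then $\partial A$ contains the boundary of the surface, and $\fM_A\setminus\partial A$ is orientable. If $\fM_A$ is a polyhedron of dimension at most two, its points with planar neighborhoods form a dense open set, so either $\partial A=\fM_A$ or $\fM_A$ contains an analytic disc.
\smallskip

3. Local planarity cannot be relaxed to the condition that the topological dimension be at most two. Wermer's hull without analytic discs \cite{Wermer2} can be constructed with totally disconnected fibers over a coordinate disc, and it then has dimension at most two.
\smallskip

4. Suppose that $\fM_A\setminus\partial A$ is a nonempty topological manifold of dimension three or more. Must it contain an analytic disc? Both Lemma~\ref{graph} and Lemma~\ref{thin} depend on the plane, and our method says nothing about this.

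\end{document}
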